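\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\K}{{\bf K}}
\newcommand{\eqdef}{\stackrel{\textrm{def}}{=}}

\begin{document}

\title{Optimal Khintchine inequalities for sparse random signs,\\
and a conjecture of Havrilla and Tkocz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sparse random sign of density $\theta$ equals $\pm1$ with probability $\theta/2$ each, and $0$ otherwise. We answer two questions of Havrilla and Tkocz \cite{HT21} about the optimal Khintchine constants of these variables, and of general symmetric variables with an atom at zero.

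\begin{enumerate}
\item We show that for every $\theta\in(0,1]$, the least possible first absolute moment of a unit-norm combination of sparse signs is $\theta\min\{1,(2-\theta)/\sqrt2\}$. The value was previously known for $\theta\le1/2$ and for $\theta=1$. It follows that a single summand is extremal in the $L_1$--$L_2$ Khintchine inequality for every symmetric distribution with mass at least $\sqrt2-1$ at zero. This threshold is best possible and was conjectured in \cite{HT21}. We also prove a robust form of the inequality.

\item For $\theta\le1/2$ we find the optimal constant for every moment $0<p<2$. It is the smaller of the values given by one summand and by the Gaussian limit. In the range $1<p<2$, Havrilla and Tkocz treated one exponent and left the others open.
\end{enumerate}
\end{abstract}

\section{Introduction}

How small can a weighted sum of independent symmetric random variables be on average? For uniform random signs and weights of Euclidean norm one, Szarek \cite{Sza76} showed that the first absolute moment is smallest for two equal weights. Haagerup \cite{Haa82} then found the optimal constants for all moments. We ask what happens when each sign is also allowed to vanish. The resulting three-point distribution is familiar from sparse random projections \cite{Ach03}. It is also the worst case among all symmetric distributions with a given atom at zero (see Lemma~\ref{lem:transfer}).

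We obtain the optimal constant in two settings: for the first moment at all densities, and for all moments below the second at densities up to $1/2$. In each setting the extremal weights undergo a phase transition, which we locate exactly.

\subsection{Background and problem statements}

Fix $\theta\in(0,1]$, and let $X_1,X_2,\dots$ be independent with
\[
\Pr[X_i=1]=\Pr[X_i=-1]=\theta/2,\qquad \Pr[X_i=0]=1-\theta .
\]
For $a\in\R^n$ we write $S_a=\sum_{i=1}^n a_iX_i$. Note that $\E[S_a^2]=\theta\|a\|_2^2$.

\begin{definition}
For $0<p<2$, the \emph{Khintchine constant at density $\theta$} is
\[
\K_p(\theta)\eqdef\inf\big\{\E|S_a|^p : n\ge1,\ a\in\R^n,\ \|a\|_2=1\big\}.
\]
\end{definition}

\noindent{\bf First problem: the first moment.}
The vectors $e_1=(1,0,\dots,0)$ and $a^*=(1/\sqrt2,1/\sqrt2,0,\dots,0)$ give
\begin{equation}\label{eq:upper}
\K_1(\theta)\le\theta\qquad\text{and}\qquad \K_1(\theta)\le\theta(2-\theta)/\sqrt2
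\end{equation}
respectively. These two bounds cross at
\[
\theta^*\eqdef2-\sqrt2=0.5857\ldots
\]
Szarek's theorem says that the second bound is tight at $\theta=1$. Oleszkiewicz \cite[Corollary 2.4]{Ole99} showed that the first is tight for $\theta\le1/2$, by a spectral argument that also applies to vector coefficients.

Havrilla and Tkocz \cite{HT21} proved that whenever $Y,Y_1,Y_2,\dots$ are i.i.d., symmetric and square integrable with $1/2\le\Pr[Y=0]<1$, one has
\begin{equation}\label{eq:HT}
\Big\|\sum_i a_iY_i\Big\|_1\ \ge\ \frac{\|Y\|_1}{\|Y\|_2}\,\Big\|\sum_i a_iY_i\Big\|_2\qquad\text{for all }a.
\end{equation}
In other words, one summand is extremal. They observed that the hypothesis cannot be weakened beyond $\Pr[Y=0]\ge\sqrt2-1$. In the last section of their paper they conjectured that this is the true threshold, having checked it for two summands with discrete uniform laws.

At the other end, Eskenazis, Nayar and Tkocz \cite{ENT24} showed that two equal summands remain extremal for laws very close to a uniform sign, among unit vectors with $\|a\|_\infty\le1/\sqrt2$. For sparse signs their theorem applies when $\theta\ge1-10^{-8}$. To our knowledge, $\K_1(\theta)$ had not been determined for any $\theta\in(1/2,1)$.

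\medskip

\noindent{\bf Second problem: the other moments.}
Let $g$ be a standard Gaussian and put $m_p=\E|g|^p$. The vector $e_1$ and the central limit theorem give
\begin{equation}\label{eq:upperp}
\K_p(\theta)\le\min\{\theta,\ m_p\theta^{p/2}\}.
\end{equation}
Let $p_0=1.847\ldots$ be Haagerup's exponent, the solution in $(0,2)$ of $m_p=2^{p/2-1}$. Havrilla and Tkocz noted that their proof of (\ref{eq:HT}) still works with the $p_0$-th moment in place of the first. They left the other exponents $p\in(1,2)$ open.

\subsection{Our results}

\noindent{\bf The optimal first-moment constant.}
We show that one of the two bounds in (\ref{eq:upper}) is always tight. Throughout the paper we write
\[
\kappa=\kappa(\theta)\eqdef\min\{1,(2-\theta)/\sqrt2\}.
\]

\begin{theorem}[Szarek's inequality for sparse signs]\label{thm:main}
For every $\theta\in(0,1]$ we have $\K_1(\theta)=\theta\kappa(\theta)$.
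\end{theorem}

This proves the conjecture of \cite{HT21}, in a form that does not need identical distributions.

\begin{corollary}[The Havrilla--Tkocz conjecture]\label{cor:HT}
Let $Y_1,\dots,Y_n$ be independent symmetric integrable random variables with $\Pr[Y_i=0]\ge\sqrt2-1$ for all $i$. Then
\[
\E\Big|\sum_i Y_i\Big|\ \ge\ \Big(\sum_i(\E|Y_i|)^2\Big)^{1/2}.
\]
In particular, (\ref{eq:HT}) holds whenever $\sqrt2-1\le\Pr[Y=0]<1$. No smaller number can replace $\sqrt2-1$.
\end{corollary}

\noindent{\bf A robust version.}
Call a vector $a$ \emph{ordered} if $\|a\|_2=1$ and $a_1\ge\dots\ge a_n\ge0$. Permuting the coordinates of $a$ or changing their signs does not affect the law of $S_a$, so ordered vectors suffice. Let $\mathcal E_\theta$ be $\{e_1\}$ for $\theta<\theta^*$, $\{a^*\}$ for $\theta>\theta^*$, and $\{e_1,a^*\}$ for $\theta=\theta^*$. Let $d_\theta(a)$ be the Euclidean distance from $a$ to $\mathcal E_\theta$, padding with zeros where necessary.

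\begin{theorem}[Robust inequality for sparse signs]\label{thm:robust}
For every $\theta\in(0,1]$ there is a constant $C(\theta)>0$ such that every ordered vector $a$, in any dimension, satisfies
\[
\E|S_a|\ge\theta\kappa(\theta)+C(\theta)\,d_\theta(a).
\]
\end{theorem}

The case $\theta=1$ is due to De, Diakonikolas and Servedio \cite{DDS16}; see Xie \cite{Xie26} for the best constant in that case.

\medskip

\noindent{\bf The optimal constants for all $p<2$.}
Our last theorem shows that (\ref{eq:upperp}) is tight throughout the range of densities considered in \cite{HT21}.

\begin{theorem}[Haagerup's inequality for sparse signs]\label{thm:p}
For $0<p<2$ and $0<\theta\le1/2$ we have $\K_p(\theta)=\min\{\theta,\ m_p\theta^{p/2}\}$.
\end{theorem}

The two terms are equal at $\theta_p\eqdef m_p^{2/(2-p)}$, and this number is at least $1/2$ exactly when $p\le p_0$ (Fact~\ref{fact:thetap}).

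\begin{corollary}\label{cor:p}
Let $0<p<2$ and $0<\theta\le1/2$. Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ symmetric random variables with $\Pr[Y\ne0]=\theta$ and $\E|Y|^p<\infty$. Then every unit vector $a$ satisfies
\[
\E\Big|\sum_i a_iY_i\Big|^p\ \ge\ \min\{1,\ m_p\theta^{p/2-1}\}\cdot\E|Y|^p,
\]
and the constant is optimal for this class of distributions. Thus one summand is extremal for all such $Y$ if and only if $\theta\le\theta_p$.
\end{corollary}

\subsection{Our techniques for Theorems~\ref{thm:main} and~\ref{thm:robust}: the first moment}

Both \cite{HT21} and \cite{ENT24} use Haagerup's method, and so do we. One writes $\E|S_a|$ as an integral of a product of characteristic functions, and separates the factors with the AM--GM inequality. The outcome is an average of values of a single function $\Psi(s)$, which interpolates the first moments of $s$ equal summands. When $\theta>1/2$ the characteristic function takes negative values, and this creates two difficulties.

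The first is to show that $\Psi(s)\ge\Psi(2)$ for $s\ge2$. Haagerup did this for $\theta=1$ with a product formula, and the results of \cite{HT21,ENT24} are obtained by comparison with that case. We instead compute the distribution function of the modulus of the characteristic function in closed form. This expresses $\Psi(s)$ as an average of $h(z/s)$ for an explicit decreasing function $h$, so $\Psi$ is increasing at every density.

The second difficulty concerns vectors with $a_1>1/\sqrt2$. For uniform signs these are handled by the trivial bound $\E|S_a|\ge a_1$. For sparse signs the first summand may vanish, and the natural induction loses too much when $\theta^*<\theta<1$. We combine that induction with a second application of AM--GM, in which the largest coordinate is given weight exactly $1/2$. The second bound loses only quadratically as $a_1$ moves away from $1/\sqrt2$, and it gains whenever the remaining weight is spread over several coordinates. Together the two bounds cover every vector. They are strict away from $\mathcal E_\theta$, so a local estimate then yields Theorem~\ref{thm:robust}.

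\subsection{Our techniques for Theorem~\ref{thm:p}: the other moments}

Elementary reductions leave only the parameters $p\in[p_0,2)$ and $\theta\in[\theta_p,1/2]$. In this region we use the distribution function method of Nazarov and Podkorytov \cite{NP00}, which they introduced in their new proofs of the inequalities of Ball and Haagerup. The method requires that two distribution functions cross at most once. We prove this uniformly in $\theta$ by showing that every crossing goes in the same direction.

\medskip

\noindent{\bf Discussion.}
We do not determine $\K_p(\theta)$ for general $p\ne1$ and $\theta>1/2$, where one summand, two summands and the Gaussian limit all compete. We also leave open whether Theorem~\ref{thm:main} has an analogue for coefficients in arbitrary normed spaces. Such an analogue is known for $\theta=1$ \cite{LO94} and for $\theta\le1/2$ \cite{Ole99}. For a recent proof of Szarek's inequality that avoids Fourier integrals, and for more history, see Tang and Tkocz \cite{TT26}.

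\section{Mathematical Preliminaries}

\subsection{Probabilistic facts}

The identity $(|x+y|+|x-y|)/2=\max\{|x|,|y|\}$ gives the following.

\begin{fact}\label{fact:max}
If $U$ and $T$ are independent, symmetric and integrable, then $\E|U+T|=\E\max\{|U|,|T|\}$. In particular $\E|S_a|\ge\theta\|a\|_\infty$.
\end{fact}

The next lemma reduces general symmetric variables to sparse signs.

\begin{lemma}\label{lem:transfer}
Let $0<p<2$, and let $Y_1,\dots,Y_n$ be independent symmetric random variables with finite $p$-th moments and $\Pr[Y_i\ne0]\le\theta$. Then
\[
\E\Big|\sum_iY_i\Big|^p\ \ge\ \frac{\K_p(\theta)}{\theta}\Big(\sum_i\|Y_i\|_p^2\Big)^{p/2}.
\]
\end{lemma}

\begin{proof}
Remove mass $1-\theta$ at the origin from the law of $Y_i$, and divide by $\theta$. Let $Z_i$ have the resulting symmetric law, with all of the $Z_i$ and $X_i$ independent. Then $X_iZ_i$ is distributed as $Y_i$, and $\E|Z_i|^p=\E|Y_i|^p/\theta$. Conditioning on the $Z_i$ gives
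\[
\E\Big|\sum_iX_iZ_i\Big|^p\ge\K_p(\theta)\,\E\big\|(|Z_i|^p)_i\big\|_{\ell_{2/p}}\ge\K_p(\theta)\,\big\|(\E|Z_i|^p)_i\big\|_{\ell_{2/p}},
\]
where the second step is Jensen's inequality for the $\ell_{2/p}$ norm.
\end{proof}

Corollaries~\ref{cor:HT} and~\ref{cor:p} follow by inserting Theorem~\ref{thm:main} (at $\theta=\theta^*$) and Theorem~\ref{thm:p} into this lemma. Their optimality assertions follow from (\ref{eq:upper}) and (\ref{eq:upperp}).

\begin{fact}\label{fact:thetap}
The function $p\mapsto\theta_p$ is strictly decreasing on $(0,2)$. It satisfies $\theta_{p_0}=1/2$ and $\theta_p>0.48$.
\end{fact}

\begin{proof}
The function $\ln m_p$ is strictly convex and vanishes at $p=2$. The quantity $-\frac12\ln\theta_p$ is the slope of its chord over $[p,2]$, and is therefore strictly increasing in $p$. As $p\to2$ we get
\[
\theta_p\to\exp(-\E[g^2\ln g^2])=2e^{\gamma-2}=0.482\ldots,
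\]
where $\gamma$ is Euler's constant. The value at $p_0$ follows from $m_{p_0}=2^{p_0/2-1}$.
\end{proof}

\subsection{Haagerup's integral bound}

For $0<p<2$ let $C_p=(\int_0^\infty(1-\cos t)t^{-p-1}dt)^{-1}$, so that $C_1=2/\pi$. By scaling and Tonelli's theorem, every real random variable $Z$ satisfies
\begin{equation}\label{eq:fourier}
\E|Z|^p=C_p\int_0^\infty\big(1-\E\cos(tZ)\big)\,t^{-p-1}dt .
\end{equation}
Put $\phi(u)=1-2\theta\sin^2u$. The characteristic function of $X_1$ is $\phi(t/2)$.

\begin{definition}
For $s>0$, let
\[
\Psi_p(s)\eqdef C_p(4s)^{-p/2}\int_0^\infty\big(1-|\phi(u)|^s\big)\,u^{-p-1}du .
\]
We abbreviate $\Psi_1$ to $\Psi$.
\end{definition}

By (\ref{eq:fourier}), $\Psi_p(s)=\E|(X_1+\dots+X_s)/\sqrt s|^p$ when $s$ is an even integer. If $\theta\le1/2$ then $\phi\ge0$, and this holds for odd $s$ as well.

The following bound is due to Haagerup \cite{Haa82} in the case of weights $w_i=a_i^2$. The proof for other weights is the same.

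\begin{lemma}\label{lem:amgm}
If $w_1,\dots,w_n>0$ have sum $1$, then
\[
\E|S_a|^p\ge\sum_i w_i\,\big(|a_i|/\sqrt{w_i}\big)^p\,\Psi_p(1/w_i).
\]
In particular, every unit vector satisfies
\begin{equation}\label{eq:haag}
\E|S_a|^p\ge\sum_{i:\,a_i\ne0}a_i^2\,\Psi_p(a_i^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
By AM--GM, $\prod_i\phi(a_it/2)\le\sum_iw_i|\phi(a_it/2)|^{1/w_i}$. Insert this in (\ref{eq:fourier}), and substitute $u=|a_i|t/2$ in the $i$-th term.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Szarek's inequality for sparse signs}

By (\ref{eq:upper}), it suffices to show that $\E|S_a|\ge\theta\kappa$ for every ordered $a$. The main analytic ingredient is the following proposition, which we prove in Section~\ref{sec:mono}.

\begin{proposition}\label{prop:mono}
For every $\theta\in(0,1]$, the function $\Psi$ is strictly increasing on $(0,\infty)$.
\end{proposition}

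\subsection{Warm-up: vectors with no large coordinate}\label{sec:small}

If $a_1\le1/\sqrt2$, then (\ref{eq:haag}) and Proposition~\ref{prop:mono} give
\[
\E|S_a|\ge\Psi(2)=\theta(2-\theta)/\sqrt2\ge\theta\kappa,
\]
as required. For the remaining vectors we need to know how much is gained on passing from $s=2$ to $s=4$.

\begin{claim}\label{claim:four}
$\Psi(4)\ge1.018\,\Psi(2)$.
\end{claim}

\begin{proof}
Conditioning on the number of nonzero summands gives
\[
\Psi(4)=\tfrac12\big[4\theta(1-\theta)^3+6\theta^2(1-\theta)^2+6\theta^3(1-\theta)+\tfrac32\theta^4\big]
=\theta\big(2-3\theta+3\theta^2-\tfrac54\theta^3\big).
\]
Now $1.018/\sqrt2<0.72$, and for $\theta\in(0,1]$ we have
\[
\Psi(4)/\theta-0.72(2-\theta)=(\theta-0.62)^2(1.45-1.25\theta)+0.00262-0.0015\,\theta>0.\qedhere
\]
\end{proof}

\subsection{Vectors with a large coordinate}

To an ordered vector with $a_1\ge1/\sqrt2$ we attach the parameters
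\[
\alpha=a_1,\qquad b=\sqrt{1-\alpha^2},\qquad c=a_2/b\in[0,1],
\]
with $c=0$ if $b=0$. Define two continuous functions on $[1/\sqrt2,1]\times[0,1]$ by
\begin{align*}
F_1(\alpha,c)&=\theta\big[\alpha+(1-\theta)\,b\max\{c,\kappa\}\big],\\
F_2(\alpha,c)&=\frac{\Psi(2)}{\sqrt2}\big[\alpha+b+0.018\,b(1-c^2)\big].
\end{align*}

\begin{lemma}\label{lem:two}
Let $a$ be ordered with $a_1\ge1/\sqrt2$, and let $T=\sum_{i\ge2}a_iX_i$. If $\E|T|\ge\theta\kappa b$, then $\E|S_a|\ge\max\{F_1(\alpha,c),F_2(\alpha,c)\}$.
\end{lemma}

\begin{proof}
This is clear if $b=0$. So assume $b>0$, and discard any zero coordinates.

By Fact~\ref{fact:max}, we have $\E|S_a|\ge\theta\alpha+(1-\theta)\E|T|$ and $\E|T|\ge\theta a_2=\theta cb$. Together with the hypothesis, this gives $\E|S_a|\ge F_1$.

For the second bound, apply Lemma~\ref{lem:amgm} with $w_1=1/2$ and $w_i=a_i^2/(2b^2)$ for $i\ge2$:
\[
\E|S_a|\ge\frac{\alpha}{\sqrt2}\Psi(2)+\frac b{\sqrt2}\sum_{i\ge2}\frac{a_i^2}{b^2}\,\Psi\Big(\frac{2b^2}{a_i^2}\Big).
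\]
We have $a_2^2\le b^2$, and $2a_i^2\le a_2^2+a_i^2\le b^2$ for $i\ge3$. By Proposition~\ref{prop:mono}, the sum on the right is at least $c^2\Psi(2)+(1-c^2)\Psi(4)$. Claim~\ref{claim:four} now gives $\E|S_a|\ge F_2$.
\end{proof}

\begin{lemma}\label{lem:cover}
We have $\max\{F_1,F_2\}\ge\theta\kappa$ on $[1/\sqrt2,1]\times[0,1]$. The inequality is strict except possibly when
\begin{enumerate}
\item[(a)] $\theta\le\theta^*$ and $\alpha=1$, or
\item[(b)] $\theta\ge\theta^*$ and $(\alpha,c)=(1/\sqrt2,1)$.
\end{enumerate}
\end{lemma}

We defer the proof of Lemma~\ref{lem:cover} to Section~\ref{sec:cover}. Given this lemma, Theorem~\ref{thm:main} follows by induction on $n$. The case $n=1$ is trivial, and Section~\ref{sec:small} handles $a_1\le1/\sqrt2$. If $a_1>1/\sqrt2$, the induction hypothesis gives $\E|T|\ge\theta\kappa b$, and Lemmas~\ref{lem:two} and~\ref{lem:cover} complete the step.

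\subsection{Proof of Proposition~\ref{prop:mono}}\label{sec:mono}

For $0<y<1$, let $w(y)$ be the measure of $\{u>0:|\phi(u)|<y\}$ with respect to $u^{-2}du$. Since $1-|\phi|^s=\int_{|\phi|}^1sy^{s-1}dy$, we have
\begin{equation}\label{eq:layer}
\Psi(s)=\frac{\sqrt s}{\pi}\int_0^1y^{s-1}w(y)\,dy .
\end{equation}

We first compute $w$. The function $\phi$ is even and $\pi$-periodic, and $\sum_{k\in\mathbb Z}(u+k\pi)^{-2}=1/\sin^2u$. So $w(y)$ is the integral of $1/\sin^2u=-(\cot u)'$ over $\{u\in(0,\pi/2):|\phi(u)|<y\}$. Put $\beta=2\theta-1\in(-1,1]$. On $[0,\pi/2]$ the function $\phi$ decreases from $1$ to $-\beta$, and $\cot^2u=(\beta+\phi(u))/(1-\phi(u))$. Therefore
\[
w(y)=\sqrt{\frac{(\beta+y)_+}{1-y}}-\sqrt{\frac{(\beta-y)_+}{1+y}},
\]
where $x_+=\max\{x,0\}$.

Let $h(x)=\sqrt x\,w(e^{-x})$ for $x>0$. The substitution $y=e^{-z/s}$ turns (\ref{eq:layer}) into
\begin{equation}\label{eq:gamma}
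\Psi(s)=\frac1\pi\int_0^\infty h(z/s)\,\frac{e^{-z}}{\sqrt z}\,dz .
\end{equation}
We claim that $h$ is nonincreasing. It is continuous, and it vanishes when $y=e^{-x}$ is at most $-\beta$. Two ranges remain.

\smallskip

\noindent{\bf [Case 1: $y>|\beta|$.]}
Here $h(x)^2=x(1+\beta e^x)/(e^x-1)$, whose logarithmic derivative is
\[
\frac1x-\frac12\coth\frac x2-\frac12+\frac{\beta e^x}{1+\beta e^x}.
\]
We have $\coth(x/2)>2/x$. The last term is at most $1/2$, because $|\beta e^x|<1$. So the derivative is negative.

\smallskip

\noindent{\bf [Case 2: $y<\beta$.]}
Multiplying and dividing $w$ by the sum of the two square roots gives
\[
w(y)=\frac{2(1+\beta)y}{\sqrt{1-y^2}\,M(y)},\qquad M(y)=\sqrt{(\beta+y)(1+y)}+\sqrt{(\beta-y)(1-y)}.
\]
Hence
\[
h(x)^2=\frac{4(1+\beta)^2}{M(e^{-x})^2}\cdot\frac{x}{e^{2x}-1}.
\]
The last factor decreases in $x$. Moreover $M^2=2(\beta+y^2)+2\sqrt{(\beta^2-y^2)(1-y^2)}$, and the derivative of this expression with respect to $y^2$ is
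\[
2-\frac{(\beta^2-y^2)+(1-y^2)}{\sqrt{(\beta^2-y^2)(1-y^2)}}\le0
\]
by AM--GM. So $M(e^{-x})$ is nondecreasing in $x$, and $h$ decreases in this range too.

\smallskip

This proves the claim. Finally, $h$ is strictly decreasing for large $x$ if $\beta\ge0$, and for small $x$ if $\beta<0$. So for $s<s'$ we have $h(z/s)\le h(z/s')$ for all $z$, with strict inequality on an interval. The proposition follows from (\ref{eq:gamma}).\qed

\subsection{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

Note that $0\le b\le\alpha$. We consider the two phases separately.

\smallskip

\noindent{\bf [Case I: $\theta\le\theta^*$.]}
Here $\kappa=1$ and $1-\theta\ge\sqrt2-1$, so
\[
F_1\ge\theta\big[\alpha+(\sqrt2-1)b\big]\ge\theta\sqrt{\alpha^2+b^2}=\theta .
\]
The second inequality compares the strictly convex function $x\mapsto\sqrt{\alpha^2+x^2}$ with its chord over $[0,\alpha]$, and it is strict for $0<b<\alpha$. The first is strict if $b>0$ and $\theta<\theta^*$. Apart from (a), this leaves only the case $\theta=\theta^*$, $\alpha=b$. There $F_2=\theta(1+0.009(1-c^2))$, which exceeds $\theta$ unless (b) holds.

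\smallskip

\noindent{\bf [Case II: $\theta>\theta^*$.]}
Here $\kappa=(2-\theta)/\sqrt2<1$ and $\Psi(2)=\theta\kappa$. If $b=0$ then $F_1=\theta>\theta\kappa$, so assume $b>0$. Set
\[
t=\alpha/b-1\ge0,\qquad\delta=1-\max\{c,\kappa\},\qquad t_0=\sqrt{0.12\,\delta}.
\]
We will use the bounds
\begin{equation}\label{eq:delta}
0\le\delta\le1-\kappa=\frac{\theta-\theta^*}{\sqrt2}<0.3
\end{equation}
and
\begin{equation}\label{eq:norm}
\frac1b=\sqrt{(1+t)^2+1}\le\sqrt2\,\Big(1+\frac t2+\frac{t^2}8\Big).
\end{equation}

\noindent{\bf Case II(a): $t\le t_0$.}
If $\delta=0$ then $c=1$ and $t=0$, which is (b); in this case $F_2=\theta\kappa$. Otherwise $1-c^2\ge\delta(2-\delta)\ge1.7\delta$, and therefore
\[
0.009(1-c^2)>0.015\,\delta\ge t^2/8 .
\]
By (\ref{eq:norm}),
\[
F_2=\theta\kappa\,\sqrt2\,b\,\Big[1+\frac t2+0.009(1-c^2)\Big]>\theta\kappa .
\]

\noindent{\bf Case II(b): $t>t_0$.}
We have $F_1-\theta\kappa=\theta b\,[\Delta(t)-(1-\theta)\delta]$, where
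\[
\Delta(t)=2-\theta+t-\kappa\sqrt{(1+t)^2+1}.
\]
Since $\kappa<1$, the function $\Delta$ is strictly increasing. It therefore suffices to show that $\Delta(t_0)\ge(1-\theta)\delta$. The inequality in (\ref{eq:norm}) holds for every $t\ge0$, and $\sqrt2\kappa=2-\theta<1.42$. Hence
\[
\Delta(t_0)\ge\frac{\theta t_0}2-\frac{(2-\theta)t_0^2}8\ge\theta\sqrt{0.03\,\delta}-0.022\,\delta .
\]
It remains to check that $(1.022-\theta)\sqrt\delta\le\theta\sqrt{0.03}$. Put $x=\theta-0.585>0$. By (\ref{eq:delta}),
\[
(1.022-\theta)\sqrt\delta\le2^{-1/4}(0.437-x)\sqrt x\le2^{3/4}(0.437/3)^{3/2}<0.1,
\]
because $(0.437-x)\sqrt x$ is largest at $x=0.437/3$. On the other hand $\theta\sqrt{0.03}>0.585\sqrt{0.03}>0.1$. This completes the proof of Lemma~\ref{lem:cover}, and with it the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:robust} using Theorem~\ref{thm:main}}

We need a linear estimate near $\mathcal E_\theta$ and a uniform gap away from it.

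\begin{lemma}\label{lem:local}
If $a$ is ordered and $d_\theta(a)\le0.03$, then $\E|S_a|\ge\theta\kappa+0.01\,\theta\,d_\theta(a)$.
\end{lemma}

\begin{lemma}\label{lem:gap}
If a sequence of ordered vectors $a$, of arbitrary dimensions, satisfies $\E|S_a|\to\theta\kappa$, then $d_\theta(a)\to0$.
\end{lemma}

Lemma~\ref{lem:gap} shows that $\E|S_a|-\theta\kappa$ is bounded below by a positive constant on the ordered vectors with $d_\theta(a)>0.03$. Since $d_\theta\le\sqrt2$, the two lemmas together give Theorem~\ref{thm:robust}.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $d=d_\theta(a)$, and consider the nearest point of $\mathcal E_\theta$.

\smallskip

\noindent{\bf [Case 1: the nearest point is $e_1$.]}
Here $\theta\le\theta^*$. We have $b\le d\le\sqrt2\,b$ and $\alpha\ge1-b^2$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:two},
\[
\E|S_a|\ge F_1\ge\theta(1-b^2+0.4\,b)\ge\theta+0.01\,\theta d .
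\]

\noindent{\bf [Case 2: the nearest point is $a^*$.]}
Here $\theta\ge\theta^*$. As in the local analysis of \cite{DDS16}, we separate the two largest coordinates from the rest. Put
\[
U=a_1X_1+a_2X_2,\qquad T=S_a-U,\qquad\eta=a_1-a_2,\qquad\rho=\Big(\sum_{i\ge3}a_i^2\Big)^{1/2}.
\]
Since $(a_1+a_2)/\sqrt2=1-d^2/2$, we have
\[
\E|U|=\theta\big(a_1+(1-\theta)a_2\big)=\theta\kappa(1-d^2/2)+\theta^2\eta/2 .
\]
The event $X_1=-X_2\ne0$ has probability $\theta^2/2$, and on it $|U|=\eta$. Fact~\ref{fact:max}, the bound $x_+\ge x/2$ and Theorem~\ref{thm:main} give
\begin{align*}
\E|S_a|&\ge\E|U|+\frac{\theta^2}2\E(|T|-\eta)_+
\ \ge\ \E|U|+\frac{\theta^2}4(\theta\kappa\rho-\eta)\\
&\ge\theta\kappa-d^2/2+0.03(\eta+\rho).
\end{align*}
The last step uses $\theta^2/4\ge\theta^3\kappa/4>0.03$.

Resolving $a-a^*$ into orthogonal components gives $d^2=(d^2/2)^2+\eta^2/2+\rho^2$. Hence $\eta+\rho\ge d-d^2/2$, and
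\[
\E|S_a|\ge\theta\kappa+0.03\,d-0.515\,d^2\ge\theta\kappa+0.01\,d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
By passing to subsequences, we may assume that one of the following two cases holds along the whole sequence.

\smallskip

\noindent{\bf [Case 1: $a_1\ge1/\sqrt2$.]}
We may also assume that $(\alpha,c)$ converges. By Lemma~\ref{lem:two} and continuity, $\max\{F_1,F_2\}\le\theta\kappa$ at the limit. So the limit satisfies (a) or (b) of Lemma~\ref{lem:cover}. In case (a) we have $a\to e_1\in\mathcal E_\theta$. In case (b) both $a_1$ and $a_2$ tend to $1/\sqrt2$, so $a\to a^*\in\mathcal E_\theta$.

\smallskip

\noindent{\bf [Case 2: $a_1<1/\sqrt2$.]}
Since $a_i^2\le1/3$ for $i\ge3$, the bound (\ref{eq:haag}) and Proposition~\ref{prop:mono} give
\[
\E|S_a|\ge\Psi(2)+\big(\Psi(3)-\Psi(2)\big)\sum_{i\ge3}a_i^2,\qquad\text{with }\Psi(3)>\Psi(2).
\]
This forces $\Psi(2)=\theta\kappa$, that is, $\theta\ge\theta^*$. It also forces $a_1^2+a_2^2\to1$. As $a_1^2$ and $a_2^2$ are both at most $1/2$, we conclude that $a\to a^*\in\mathcal E_\theta$.
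\end{proof}

\section{Proof of Theorem~\ref{thm:p}: Haagerup's inequality for sparse signs}

In view of (\ref{eq:upperp}), only the lower bound needs proof. The main step is the following proposition.

\begin{proposition}\label{prop:gauss}
If $p_0\le p<2$ and $\theta_p\le\theta\le1/2$, then $\Psi_p(s)\ge m_p\theta^{p/2}$ for all $s\ge1$.
\end{proposition}

Assuming it, we prove the theorem in three cases.

\smallskip

\noindent{\bf [Case I: $p\ge p_0$ and $\theta\ge\theta_p$.]}
The bound (\ref{eq:haag}) gives $\K_p(\theta)\ge m_p\theta^{p/2}$. In particular $\K_p(\theta_p)=\theta_p$.

\smallskip

\noindent{\bf [Case II: $p\ge p_0$ and $\theta<\theta_p$.]}
Apply Lemma~\ref{lem:transfer}, at density $\theta_p$, to the variables $Y_i=a_iX_i$. By Case~I, this gives $\E|S_a|^p\ge\theta$ for every unit vector $a$.

\smallskip

\noindent{\bf [Case III: $p<p_0$.]}
As in \cite{Haa82}, we interpolate from $p_0$. Let $a$ be a unit vector. Since $\theta_{p_0}=1/2$, the previous cases give $\E|S_a|^{p_0}\ge\theta$. Also $\E[S_a^2]=\theta$. The function $q\mapsto\E|S_a|^q$ is log-convex, so $\E|S_a|^p\ge\theta$.

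\subsection{Proof of Proposition~\ref{prop:gauss}}

Put $\lambda=2\theta$. Then $\phi(u)=1-\lambda\sin^2u\ge0$, and $0.96\le\lambda\le1$ by Fact~\ref{fact:thetap}. Let $\mu$ be the measure $t^{-p-1}dt$ on $(0,\infty)$, and for $0<y<1$ set
\[
R(y)=\mu\{t:\phi(t)<y\}-\mu\{t:e^{-\lambda t^2}<y\}.
\]

\begin{lemma}\label{lem:cross}
Let $1.84\le p<2$ and $0.96\le\lambda\le1$. There is a number $y_*\in(0,1]$ such that $R\le0$ on $(0,y_*)$ and $R\ge0$ on $(y_*,1)$.
\end{lemma}

The lemma is proved in the next subsection. We now apply the argument of \cite{NP00}. By (\ref{eq:fourier}) for the variable $\sqrt\theta\,g$,
\[
m_p\theta^{p/2}=C_p(4s)^{-p/2}\int_0^\infty(1-e^{-\lambda su^2})\,d\mu(u).
\]
Subtracting this from the definition of $\Psi_p(s)$, and writing each integral in terms of level sets, we get
\[
\Psi_p(s)-m_p\theta^{p/2}=C_p(4s)^{-p/2}\,s\,J(s),\qquad J(s)\eqdef\int_0^1y^{s-1}R(y)\,dy .
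\]
Since $\theta\ge\theta_p$, we have $\Psi_p(1)=\theta\ge m_p\theta^{p/2}$, and so $J(1)\ge0$. For $s\ge1$, Lemma~\ref{lem:cross} gives $y^{s-1}R(y)\ge y_*^{s-1}R(y)$ for all $y$. Hence $J(s)\ge y_*^{s-1}J(1)\ge0$.\qed

\subsection{Proof of Lemma~\ref{lem:cross}}

If $y\le1-\lambda$, then the first set in the definition of $R$ is empty and $R(y)<0$. Otherwise $y=\phi(u)$ for a unique $u\in(0,\pi/2)$. The first set is then
\[
E_u=\bigcup_{k\ge0}\big(k\pi+u,\ (k+1)\pi-u\big),
\]
and the second is $(\sqrt{V(u)},\infty)$, where
\[
V(u)=-\frac1\lambda\ln(1-\lambda\sin^2u).
\]
Thus $pR(y)=D(u)$, where
\[
D(u)=u^{-p}-B(u)-V(u)^{-p/2},\qquad B(u)=\sum_{k\ge1}\big[(k\pi-u)^{-p}-(k\pi+u)^{-p}\big].
\]
The function $B$ is an odd power series with positive coefficients. Consequently
\begin{equation}\label{eq:B}
uB'(u)\ge B(u)\ge2p\,\pi^{-p-1}u .
\end{equation}
We write $V_1(u)=-2\ln\cos u$ for the function $V$ at $\lambda=1$. Expanding the logarithm shows that $V\le V_1$.

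\begin{claim}\label{claim:far}
$D(u)<0$ for $1.12\le u<\pi/2$.
\end{claim}

\begin{claim}\label{claim:near}
If $0<u\le1.12$ and $D(u)=0$, then $D'(u)<0$.
\end{claim}

Two consecutive simple zeros cannot both have negative derivative, so these claims show that $D$ has at most one zero. They also give a number $u_*\in[0,1.12)$ with $D>0$ on $(0,u_*)$ and $D<0$ on $(u_*,\pi/2)$. Since $\phi$ is decreasing on $[0,\pi/2]$, the lemma follows with $y_*=\phi(u_*)$.

\begin{proof}[Proof of Claim~\ref{claim:far}]
Suppose that $D(u)\ge0$, and let $v=\sqrt{V(u)}$. Then
\[
\int_0^\infty({\bf 1}_{E_u}-{\bf 1}_{(v,\infty)})\,t^{-p-1}dt\ge0 .
\]
The integrand is nonnegative for $t<v$ and nonpositive for $t>v$. Multiplying it by $(v/t)^{2-p}$ therefore does not decrease the integral, and we obtain
\begin{equation}\label{eq:p2}
2\int_{E_u}t^{-3}dt\ge\frac1{V(u)}\ge\frac1{V_1(u)} .
\end{equation}
Put $\tau=\pi/2-u\le0.451$. The set $E_u$ consists of the intervals of radius $\tau$ around the points $r\in\{\pi/2,3\pi/2,\dots\}$. Since $\sum_rr^{-3}=7\zeta(3)/\pi^3$,
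\[
2\int_{E_u}t^{-3}dt=\sum_r\frac{4r\tau}{(r^2-\tau^2)^2}\le\frac{28\,\zeta(3)}{\pi^3}\cdot\frac{\tau}{(1-4\tau^2/\pi^2)^2}\le1.29\,\tau .
\]
Using $\sin\tau\ge\tau(1-\tau^2/6)$, we also have
\[
\tau V_1(u)=2\tau\ln\frac1{\sin\tau}\le\frac2e-2\tau\ln\Big(1-\frac{\tau^2}6\Big)\le0.768 .
\]
As $1.29\cdot0.768<1$, this contradicts (\ref{eq:p2}).
\end{proof}

For Claim~\ref{claim:near} we need to control the growth of
\[
N(u)=V(u)/u^2-1 .
\]
Let $N_1$ be the same function for $\lambda=1$, and put
\[
\omega(u)=\frac{uN_1'(u)}{N_1(u)}=\frac{2u\tan u-2V_1(u)}{V_1(u)-u^2}.
\]
Since $V_1'=2\tan u$, the function $N_1$ is a power series in $u^2$ with positive coefficients and no constant term. Hence $\omega$ is nondecreasing on $(0,\pi/2)$. Direct evaluation gives
\begin{equation}\label{eq:omega}
\omega(1)=2.820\ldots<2.83,\qquad\omega(1.12)=3.202\ldots<3.21 .
\end{equation}

\begin{claim}\label{claim:growth}
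If $0<u\le1.12$ and $N(u)>0$, then $uN'(u)/N(u)\le\omega(u)$.
\end{claim}

\begin{proof}
It suffices to show that $N/N_1=(V-u^2)/(V_1-u^2)$ is nonincreasing on $(0,1.12]$. The numerator and denominator vanish at $0$, and the denominator has positive derivative. By the monotone form of l'H\^opital's rule, it is enough to show that the ratio of their derivatives is nonincreasing.

Put $\sigma=\sin^2u$, so that $\sigma<0.82$. We have $V'=2\tan u\cdot(1-\sigma)/(1-\lambda\sigma)$, and therefore
\[
\frac{V'-2u}{V_1'-2u}=1-\frac{1-\lambda}{(1-\lambda\sigma)H(\sigma)},\qquad H(\sigma)\eqdef\frac{1-u\cot u}{\sigma}.
\]
So we must show that $(1-\lambda\sigma)H(\sigma)$ is nonincreasing. The classical expansion
\[
\frac{u}{\sin u\cos u}=\sum_{j\ge0}\frac{(2j)!!}{(2j+1)!!}\,\sigma^j
\]
gives $H=\sum_{j\ge0}H_j\sigma^j$, with $H_0=1/3$ and $H_{j+1}/H_j=(2j+2)/(2j+5)$. The coefficient of $\sigma^j$ in $(1-\sigma)H'$ is
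\[
(j+1)H_{j+1}-jH_j=\frac{2-j}{2j+5}\,H_j\le\frac25H_j .
\]
It follows that
\[
\frac{H'}H\le\frac2{5(1-\sigma)}\le\frac\lambda{1-\lambda\sigma}.
\]
The last inequality is equivalent to $\lambda(5-3\sigma)\ge2$, which holds for $\lambda\ge0.96$ and $\sigma<0.82$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:near}]
At a zero of $D$ we have $u^{-p}-V^{-p/2}=B>0$, so $N>0$. Put $Q=(1+N)^{p/2}>1$. We have $uV'/V=2+uN'/(1+N)$, and $uB'\ge B$ by (\ref{eq:B}). Hence
\[
V^{p/2}\,uD'\le-(p+1)(Q-1)+\frac p2\cdot\frac{uN'}{1+N}.
\]
Concavity of $x\mapsto x^{p/2}$ gives $Q-1\ge\frac p2\,NQ/(1+N)$. Together with Claim~\ref{claim:growth}, this yields
\[
V^{p/2}\,uD'\le\frac{pN}{2(1+N)}\,\big[\omega(u)-(p+1)Q\big].
\]
It remains to see that the bracket is negative. For $u\le1$ this follows from (\ref{eq:omega}), since $p+1\ge2.84$. For $1<u\le1.12$, the equation $D(u)=0$ and (\ref{eq:B}) give
\[
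1-\frac1Q=u^pB(u)\ge2p\,\pi^{-p-1}\ge\frac4{\pi^3}>0.129,
\]
where we used that $p\,\pi^{-p}$ decreases on $[1,2]$. Thus $(p+1)Q>2.84/0.871>3.26$, and (\ref{eq:omega}) applies again.
\end{proof}

This proves Lemma~\ref{lem:cross} and finishes the proof of Theorem~\ref{thm:p}.

\end{document}
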